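# Critical ageing of the open quantum $O(n)$-model below two dimensions: exact exponents from non-Markovian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The over-damped quantum $O(n)$-model, with $n\to\infty$ and an Ohmic bath at $T=0$, is analysed after a quench to its quantum critical point in $0<d<2$ dimensions. Without any scaling ansatz, the effective mass of the continuum theory is proved to behave as $F/(2t)$, for every coupling and quench depth. Unless the initial correlations are sufficiently long-ranged, $F$ is a new universal exponent $F_*(d)$, the only positive root of an explicit equation. It is about $0.32$ for $d=1$ and vanishes as $\sqrt{1-d/2}$ for $d\to2$. The autocorrelation and autoresponse exponents are then $\lambda_C=\lambda_R=d+F_*$. These values correct both existing predictions and show that the memory of the quantum noise changes the universality class of ageing.

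## 1. Introduction

After a quench to a critical point, correlations and responses age with an exponent which is independent of the equilibrium ones [1]. For classical white noise, the spherical model and the large-$n$ $O(n)$-model give this exponent exactly, because their self-consistency condition is a linear Volterra equation [2,3]. A quantum bath at zero temperature has a memory decaying as $(t-t')^{-2}$, and the condition becomes non-linear.

Two predictions exist for an Ohmic bath in $d<2$. They are conveniently compared through the initial-slip exponent $\theta$, defined by the long-time form $r(t)\simeq-\theta/t$ of the effective mass.

(a) Gagel, Orth and Schmalian considered a quench from a massive ground state. Their one-loop calculation gives $\theta=(2-d)/4$ for $n\to\infty$ [4]. Their subsequent large-$n$ analysis uses the light-cone ansatz $r(t)\propto1/t$ [5].

(b) Wald, Henkel and Gambassi [6] replaced the non-linear condition by a linear equation in two time variables; see also [7]. For initial correlations $\sim k^\alpha$ they found $\theta=\alpha/4$, the same value as for an effective Markovian noise. They concluded that memory does not affect the ageing exponents.

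Here we analyse the non-linear equation itself and address three questions:

1. Does the effective mass really approach the light-cone form?
2. What are the exact exponents?
3. Can a Markovian noise with the same scaling dimension stand in for the quantum noise?

We prove the light-cone form, but obtain a strictly negative $\theta$ even for short-ranged initial correlations. The effective Markovian noise of [6] misses this exponent.

The proof adapts three ideas from the theory of diffusion equations: a differential Harnack bound in the spirit of Li and Yau [8], the non-local ground-state (Picone) identity [9], and the classification of scaling limits by a Liouville theorem. The versions needed here are derived below.

Section 2 formulates the dynamics and Sec. 3 states the results. The constraint is solved in Sec. 4, the observables are derived in Sec. 5, and Sec. 6 concludes. Four appendices contain the technical steps.

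## 2. Quantum Langevin dynamics

We use the equations of [6], with the damping constant set to one:
$$\partial_t\phi_{\mathbf k}=-(k^2+r(t))\phi_{\mathbf k}+\xi_{\mathbf k},\qquad r(t)=r_0+\frac u{12}C(t,t),\tag{1}$$
$$\langle\{\xi_{\mathbf k}(t),\xi_{\mathbf k'}(t')\}\rangle=\frac{2\hbar}\pi\,m(t-t')\,\delta(\mathbf k+\mathbf k'),\qquad m(\tau)=\frac{t_0^2-\tau^2}{(t_0^2+\tau^2)^2}.$$
The autocorrelator $C(t,s)$ is the anticommutator of the field, integrated over $|\mathbf k|<\Lambda$. We set
$$g(t)=w(t)^2=\exp\Big(2\int_0^tr(s)\,ds\Big),\qquad\delta=\frac d2\in(0,1),\qquad\eta=-\frac\alpha2\in[0,\delta).$$

Two protocols are considered.

**(G) Ground-state quench**, as in [4,5]. For $t<0$ the system is stationary with a mass $r_i>0$, so that $w(t)=e^{r_it}$. At $t=0$ one may add an independent random field with correlator $c_\alpha k^\alpha e^{-2\tau_0k^2}$, where $\tau_0>0$. If $c_\alpha=0$, we put $\alpha=0$.

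**(P) Product initial state**, as in [6]. The noise acts only for $t>0$, which amounts to $w(t)=0$ for $t<0$. The initial correlator is $c_\alpha k^\alpha$, with $c_\alpha>0$.

In both cases, integrating Eq. (1) gives
$$g(t)C(t,t)=\nu\Big[A(t)+\iint_{x,y>0}K(x+y)\,m(x-y)\,w(t-x)w(t-y)\Big].$$
Here $\nu=(2\hbar/\pi)(4\pi)^{-\delta}$ and $K(x)=(4\pi)^\delta\int_{|\mathbf k|<\Lambda}\frac{d^dk}{(2\pi)^d}e^{-k^2x}$. The term $A(t)\simeq A_0t^{\eta-\delta}$, with $A_0\propto c_\alpha$, propagates the initial correlations.

Let $V(x)=\int_0^\infty K(x+y)m(x-y)\,dy$. The critical point of [6] is $r_0^c=-(u\nu/12)\int_0^\infty V$. By the identity $2w_1w_2=w_1^2+w_2^2-(w_1-w_2)^2$, the constraint at $r_0=r_0^c$ becomes
$$\chi\,g'(t)+\mathcal D_t[g]=\mathcal E_t[g]+A(t),\qquad t>0,\tag{2}$$
where $\chi=6/(u\nu)$ and
$$\mathcal D_t[g]=\int_0^\infty V(x)\,[g(t)-g(t-x)]\,dx,$$
$$\mathcal E_t[g]=-\iint_{0<x<y}K(x+y)\,m(y-x)\,[w(t-x)-w(t-y)]^2.$$
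The spherical model corresponds to $\chi=0$. The *memory term* $\mathcal E$ is absent for any Markovian noise.

Since $m(\tau)=\partial_\tau[\tau/(t_0^2+\tau^2)]$, an integration by parts shows that $x^{1+\delta}V(x)$ is bounded uniformly in the cutoffs. When $x\to\infty$, or when the cutoffs are removed, it tends to
$$\kappa=1+\delta\,{\rm PV}\!\!\int_0^\infty\frac{(1+y)^{-1-\delta}}{y-1}\,dy=1-\delta\int_0^1\frac{z^\delta-2^{-\delta}}{2z-1}\,dz.\tag{3}$$
Appendix B shows that $\kappa>0$. For protocol (G), every term of Eq. (2) has a finite limit as $t_0\to0$ and $\Lambda\to\infty$. This *continuum theory* is given by
$$K(x)=x^{-\delta},\quad m(\tau)=-\tau^{-2},\quad V(x)=\kappa x^{-1-\delta},\quad A(t)=A_0(t+\tau_0)^{\eta-\delta}.$$

## 3. Critical ageing: main results

The exponent $F_*=F_*(d)$ is the unique positive solution of
$$2^{-1-\delta}\Big(1+\frac2F\Big)=\frac1\delta+\sum_{n=2}^\infty\frac{(1-F/2)_{n-1}}{(1+F/2)_{n-1}}\,\frac{e_n}{n(n-1)}.\tag{4}$$
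Here $(x)_n$ is the Pochhammer symbol, $e_1=2^{-1-\delta}$ and $e_n+e_{n+1}=(1+\delta)_{n-1}/(n-1)!$. Appendix D shows that $0<F_*<d/2$ and
$$F_*=\frac d2+O(d^2)\quad(d\to0),\qquad F_*=\sqrt{1-\frac d2}+O(2-d)\quad(d\to2).\tag{5}$$
For $d=1$, the series gives $F_*\approx0.32$.

The ageing exponents are defined by $R(ys,s)\simeq s^{-1-a}f_R(y)$ and $C(ys,s)\simeq s^{-b}f_C(y)$ for $s\to\infty$ at fixed $y>1$, where $R$ is the autoresponse. For large $y$, $f_{R,C}(y)\sim y^{-\lambda_{R,C}/2}$.

**Theorem 1.** *Let $0<d<2$, $u>0$ and $r_i>0$. The continuum theory with protocol (G) has a unique solution with $r$ continuous on $[0,\infty)$. It satisfies*
$$\lim_{t\to\infty}2t\,r(t)=F:=\max\{F_*(d),\,-\alpha/2\}.\tag{6}$$
*The scaling limits of $R$ and $C$ exist and have the exponents of Table 1.*

| region | $F$ | $\lambda_C$ | $\lambda_R$ | $a$ | $b$ |
|---|---|---|---|---|---|
| Ia: $-\alpha/2\le F_*$ | $F_*$ | $d+F_*$ | $d+F_*$ | $d/2-1$ | $d/2$ |
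| Ib: $-\alpha/2>F_*$ | $-\alpha/2$ | $d+\alpha/2$ | $d-\alpha/2$ | $d/2-1$ | $d/2$ |

*Table 1. Exponents after a critical quench for $0<d<2$. Reference [6] predicts the second row for all $\alpha$.*

The same exponent is selected at finite cutoffs, in the precise setting of [6].

**Theorem 2.** *Consider protocol (P) with any $t_0>0$, $\Lambda<\infty$ and $\chi\ge0$. Suppose that $r$ is locally bounded, that $\inf_{t\ge0}g(t)>0$, and that $2t\,r(t)$ has a finite limit. Then this limit is given by Eq. (6).*

The asymptotics proposed in [6] satisfy these hypotheses. They are therefore impossible for $-\alpha/2<F_*$, which includes short-ranged initial correlations. The discrepancy comes from replacing $\sqrt{g(t)g(s)}$ by the solution $G(t,s)$ of a linear equation. The double convolution in the constraint samples unequal times, where these two functions differ.

Since $\theta=-F/2$, Eq. (5) gives $\theta\simeq-\sqrt{(2-d)/8}$ for the ground-state quench. For the over-damped model at $n=\infty$, this differs in sign and in order from the value $(2-d)/4$ of [4].

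The square root has a simple origin. As $F\to0$, the function $w=t_+^{F/2}$ becomes a step, whose memory term diverges logarithmically, so that $\mathcal E\propto1/F$. Near $d=2$ this balances $\mathcal D\propto F/(2-d)$. An expansion around $F=0$ is therefore singular.

## 4. Non-linear constraint: details of the solution

Sections 4.1–4.4 concern the continuum theory. The symbol $\lesssim$ denotes an inequality up to a time-independent constant.

### 4.1. A first-order equation with a positive kernel

The operator $\mathcal D$ is $\kappa'=\kappa\Gamma(1-\delta)/\delta$ times the Marchaud derivative of order $\delta$ [10]. Its inverse is
$$(\mathcal If)(t)=c\int_{-\infty}^t(t-s)^{\delta-1}f(s)\,ds,\qquad c=\frac{\delta\sin\pi\delta}{\pi\kappa}.$$
For $s'<s<t$, the substitution $z=2(t-t')/(2t-s-s')$ gives
$$\partial_t\int_s^t\frac{(t-t')^{\delta-1}\,dt'}{(2t'-s-s')^{\delta}}=\frac{(t-s)^{\delta-1}(s-s')^{1-\delta}}{2t-s-s'}.$$
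Hence $\partial_t\,\mathcal I\mathcal E=N$, with the non-negative functional
$$N_t[g]=\iint_{0<x<y}J(x,y)\,[w(t-x)-w(t-y)]^2,\qquad J=\frac{c\,x^{\delta-1}}{(y-x)^{1+\delta}(x+y)}.\tag{7}$$

With $x=\zeta y$ one has $J\,dx\,dy=j(\zeta)\,d\zeta\,y^{-2}dy$, where
$$j(\zeta)=\frac{c\,\zeta^{\delta-1}}{(1-\zeta)^{1+\delta}(1+\zeta)}.$$
For $x\le y$, the $J$-measure of the set $\{x'<x,\ y'>y\}$ is
$$P(x,y)=\frac{p(x/y)}y,\qquad p(X)=\int_0^Xj(\zeta)\Big(1-\frac\zeta X\Big)d\zeta.$$
The function $p$ is continuous and increasing, with $p(1)<\infty$. Extending $P$ symmetrically, we obtain
$$N_t[g]=\iint_{\sigma,\sigma'<t}P(t-\sigma,t-\sigma')\,dw(\sigma)\,dw(\sigma').\tag{8}$$
By Eq. (7), $\sqrt N$ is a seminorm in $w$. The triangle inequality for the vector $(w_1,w_2)$ also gives
$$N[g_1+g_2]\le N[g_1]+N[g_2].\tag{9}$$

Equation (2) extends to all real $t$ if $A$ is replaced by a function $B$, equal to $A$ for $t>0$ and to $B_0e^{2r_it}$ for $t<0$. Lemma 1 below, with $\ell=1/(2r_i)$, gives $N<g'$ for $t<0$. Hence $\mathcal E<\mathcal D$ there, and $B_0>0$.

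The inverse of $\chi\partial_t+\mathcal D$ is the convolution with the Mittag-Leffler kernel $Z(t)=\chi^{-1}E_{1-\delta}(-\kappa't^{1-\delta}/\chi)$. This kernel is completely monotone [11], and $\mu=-\chi Z'$ is a probability density with $\mu(t)\lesssim t^{\delta-2}$. Laplace transformation shows that $Z*f=\mu*\mathcal If$. Therefore
$$g(t)=\int_{-\infty}^t\mu*N+Z*B,\qquad g'=\mu*N+S,\qquad S:=\partial_t(Z*B).\tag{10}$$

Negative times contribute $O(t^{\delta-2})$ to $S$. The remainder is $\mu*\partial_t\mathcal IA$, where
$$\mathcal IA=cA_0\,t^\eta\int_0^1(1-z)^{\delta-1}(z+\tau_0/t)^{\eta-\delta}dz$$
is non-decreasing. It follows that, for large $t$,
$$S(t)=(S_0+o(1))\,t^{\eta-1},\qquad S(t)\ge-O(t^{\delta-2}),\tag{11}$$
with $S_0>0$ for $\eta>0$ and $S_0=0$ for $\eta=0$. Global existence and uniqueness are proved in Appendix A.

### 4.2. Two inequalities for the memory functional

**Lemma 1.** *Let $g\ge0$ be non-decreasing on $(-\infty,t]$, and let $g(s)/(s-t+\ell)$ be non-increasing on $(t-\ell,t]$. Then*
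$$N_t[g]\le\vartheta\,\frac{g(t)}\ell,\qquad\vartheta:=\frac\delta\kappa\,(3\cdot2^{-\delta}-1)<1.$$

The proof is in Appendix B. Choosing $\ell=(t-t_1)/\beta$ shows that, for non-decreasing $g$ and any $\beta\ge1$,
$$(s-t_1)g'(s)\le\beta g(s)\ \text{ on }(t_1,t)\quad\Longrightarrow\quad(t-t_1)N_t[g]\le\vartheta\beta\,g(t).\tag{12}$$

Let $\mathcal G$ be the set of continuous non-decreasing functions which vanish for $t\le0$ and are locally Lipschitz for $t>0$.

**Lemma 2.** *Let $g\in\mathcal G$ be positive for $t>0$, with $tg'\le\beta g$ for some $\beta\le1$. There is a kernel $L^g_t$ such that, for every $f\in\mathcal G$,*
$$N_t[f]\ge\int_0^tL^g_t(\sigma)f'(\sigma)\,d\sigma,$$
*with equality for $f=g$. It obeys*
$$(1-\beta^2)\frac{p(1-\sigma/t)}t\le L^g_t(\sigma)\le\frac{p(1)}{t-\sigma}.\tag{13}$$
*If $g$ is a power of $t$, the kernel is homogeneous of degree $-1$.*

The proof is in Appendix C. The two lemmas fit together: the first will enforce $tg'<g$, and in this range the second provides a comparison principle.

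### 4.3. Solutions of the scale-invariant equation

By homogeneity, $N_t[t_+^F]=\mathcal N(F)\,t^{F-1}$, where $\mathcal N$ is continuous. It has three further properties:

- Pairs with $x<t<y$ give $\liminf_{F\to0}\mathcal N(F)\ge p(1)>0$.
- Equation (12) gives $\mathcal N(F)\le\vartheta F$ for $F\ge1$.
- $\mathcal N(F)/F$ is strictly decreasing on $(0,1]$. To see this, take $F_1<F_2\le1$, apply Lemma 2 with $g=t^{F_2}$ and $f=t^{F_1}$, and use $\sigma^{F_1-1}>\sigma^{F_2-1}$ on $(0,1)$.

Thus $\mathcal N(F)=F$ has exactly one positive root $F_*<1$, and $F-\mathcal N(F)$ has the sign of $F-F_*$. Appendix D reduces this equation to Eq. (4).

**Lemma 3.** *There is a constant $M=M(d)$ with the following property. If $U\in\mathcal G$ satisfies $U'\le N[U]$, then*
$$U(t)\le M\,(t/s)^{F_*}\,U(s)\qquad\text{for all }t\ge s>0.$$

**Proof.** Suppose that $U(t_1)>0$, and let $\beta$ be the supremum of $(t-t_1)U'/U$ on a bounded interval $(t_1,T)$. Equation (12) gives $\beta\le\vartheta\max(1,\beta)$, hence $\beta\le\vartheta$.

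Now let $t_1$ decrease to the last zero $t_*$ of $U$. Then $U(t)\gtrsim(t-t_*)^\vartheta$ near $t_*$, which contradicts Lipschitz continuity unless $t_*=0$. Therefore either $U\equiv0$, or $U>0$ and $tU'\le\vartheta U$ for all $t>0$.

In the second case, rescale to $s=1$. Put $g_*=t_+^{F_*}$ and $\ell_0=(1-\vartheta^2)p(1/2)$. For $t\ge2$, Lemma 2 gives
$$U'(t)\le\frac{2p(1)U(1)}t+\int_1^tL^U_t\,U',\qquad g_*'(t)\ge\frac{\ell_0}t+\int_1^tL^U_t\,g_*'.$$
Let $Y=U'-M_0U(1)g_*'$, with $M_0=\max\{2/F_*,\,2p(1)/\ell_0\}$. On $[1,2]$ we have $U'\le U(1)$, so $Y\le0$ there. For $t\ge2$ we have $Y(t)\le\int_1^tL^U_tY$.

On any bounded interval, $\int_1^tL^U_tg_*'$ is at most a fixed fraction, less than one, of $g_*'(t)$. The supremum of $Y/g_*'$ therefore cannot be positive. Integrating $Y\le0$ proves the claim with $M=M_0$. $\square$

**Lemma 4.** *Let $G$ vanish for $t\le0$ and be positive and $C^1$ for $t>0$, with*
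$$G'=N[G]+\Sigma\,t^{\eta-1},\tag{14}$$
*where $\Sigma\ge0$, and $\Sigma=0$ if $\eta=0$.*

*(i) If $\Sigma=0$, then $G(t)=G(1)\,t^{F_*}$.*

*(ii) If $\Sigma>0$, then $\eta>F_*$ and $G=h_0t^\eta+U$. Here $h_0=\Sigma/(\eta-\mathcal N(\eta))$, and $U$ satisfies the hypotheses of Lemma 3.*

**Proof.** $G$ is non-decreasing, and $G'\ge p(1)G(0+)/t$ forces $G(0+)=0$. Hence $G\in\mathcal G$.

(i) Let $h=G'/g_*'$. Lemma 2, with $g=g_*$, gives
$$h(t)\ge\int_0^1h(ts)\,\Pi(s)\,ds,\qquad\Pi(s)=L_1^{g_*}(s)\,s^{F_*-1}.\tag{15}$$
Here $\Pi$ is a probability density, and $\Pi(s)\gtrsim s^{F_*-1}$ on $(0,\frac12)$.

The infimum $h_-(T)$ of $h$ over $(0,T]$ does not depend on $T$. Indeed, suppose that $h_-(T)<h_-(T')$ for some $T'<T$. Then Eq. (15) keeps $h$ a fixed distance above $h_-(T)$ on $[T',T]$, which is a contradiction. We may thus choose $t_n\to0$ with $h(t_n)\to h_-:=\inf h$.

The function $U=G-h_-g_*$ belongs to $\mathcal G$, and $U'\le N[U]$ by Eq. (9). Equation (15) gives
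$$h(t_n)-h_-\gtrsim t_n^{-F_*}\,U(t_n/2).$$
The left side tends to zero, so Lemma 3 with $s=t_n/2$ implies $U\equiv0$.

(ii) Now let $h_-=\inf G'/(\eta t^{\eta-1})\ge0$. Lemma 2, with $g=t_+^\eta$, gives $\eta h_-\ge\mathcal N(\eta)h_-+\Sigma$. Hence $\eta>\mathcal N(\eta)$ and $h_-\ge h_0$. Thus $U=G-h_0t_+^\eta$ belongs to $\mathcal G$, and Eq. (9) yields $U'=N[G]-N[h_0t_+^\eta]\le N[U]$. $\square$

### 4.4. Long-time behaviour of the self-consistent solution

We now prove Eq. (6).

**(A) Eventual growth.** Equation (10) gives $g(t)\ge g_{\min}:=\int_{-\infty}^0\mu*N>0$ for $t\ge0$. Choose $s_0<0$ with $w(s_0)\le\sqrt{g_{\min}}/2$. Then, for $t\ge1$,
$$N_t\ge\tfrac14\,g_{\min}\,P(t,t-s_0)\gtrsim1/t.$$
This dominates the negative part of $S$. Hence $g$ is increasing beyond some time $T_1$, and $g\to\infty$. For $\eta>0$, Eq. (11) also gives $g\gtrsim t^\eta$. In all cases $tS/g$ is bounded.

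**(B) Bound on $tg'/g$.** Let $\hat g(t)=g(\max\{t,T_1\})$ and $\beta_t=\max\{1,\sup_{s\le t}s\hat g'(s)/\hat g(s)\}$. The difference $\sqrt g-\sqrt{\hat g}$ has bounded variation and vanishes after $T_1$. The seminorm property and Eqs. (8) and (12) give
$$\sqrt{tN_t[g]}\le\sqrt{\vartheta\beta_t\,g(t)}+O(1).$$

Split the convolution $\mu*N$ at $s=(1-\epsilon)t$. Earlier times contribute at most
$$O(t^{\delta-2})\int_{-\infty}^tN_s\,ds=O\big(\beta_t\,g(t)\,t^{\delta-2}\ln t\big).\tag{16}$$
Adding the later times and the source $S$, we obtain
$$\frac{tg'(t)}{g(t)}\le\Big(\frac\vartheta{1-\epsilon}+o(1)\Big)\beta_t+O(1).$$
For $\epsilon<1-\vartheta$, this shows that $\beta_t$ is bounded.

**(C) Scaling limits.** Put $g_T(t)=g(Tt)/g(T)$. By (A) and (B), every sequence $T\to\infty$ has a subsequence along which $S_0T^\eta/g(T)\to\Sigma$ and $g_T\to G$ locally uniformly on $(0,\infty)$. The limit is positive, with $G(1)=1$, and we set $G=0$ for $t\le0$.

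The variation of $\sqrt{g_T}$ before $T_1/T$ tends to zero. Afterwards $d\sqrt{g_T}$ is a positive measure, whose density is uniformly bounded on compact subsets of $(0,\infty)$. The kernel $P$ is continuous except at the origin, where its bound $p(1)/\max(x,y)$ is integrable. Equation (8) therefore gives $N[g_T]\to N[G]$ locally uniformly.

By Eq. (16), the convolution with $\mu$ becomes the identity in this limit. Hence $g_T'$ also converges locally uniformly, and $G$ solves Eq. (14). In particular, $2T\,r(T)=g_T'(1)\to G'(1)$.

**(D) Selection of the limit.** If $\eta\le F_*$, Lemma 4 shows that every limit has $\Sigma=0$ and $G=t^{F_*}$. This proves Eq. (6) in region Ia.

If $\eta>F_*$, define $X(T)=(\eta-\mathcal N(\eta))\,g(T)/(S_0T^\eta)$. Every limit has the form $G=h_0t^\eta+U$, with $h_0=\lim1/X(T)$ and $U(1)=1-h_0\ge0$. This includes the case $h_0=0$. It follows that $\liminf X\ge1$.

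Choose $y>1$ with $My^{F_*-\eta}\le\frac12$. Lemma 3 gives $G(y)y^{-\eta}\le(1+h_0)/2$ for every limit, and so
$$X(yT)\le\tfrac12+\big(\tfrac12+o(1)\big)X(T).$$
Iteration yields $X\to1$. Thus $U(1)=0$, and Lemma 3 gives $G=t^\eta$. This proves Eq. (6) in region Ib. $\square$

### 4.5. Finite cutoffs

To prove Theorem 2, let $F'=\lim2t\,r(t)$. Since $\inf g>0$, we have $F'\ge0$. Multiply Eq. (2) by $t^\delta/g(t)$. The term with $\chi$ tends to zero. By dominated convergence, the term with $\mathcal D$ tends to its finite continuum value $\mathcal D_1[t_+^{F'}]$.

Suppose first that $F'=0$. The integrand of $\mathcal E$ is negative only for $y-x<t_0$. That region contributes at most
$$O(t^{-\delta})+O\Big(\int_0^tK(t-s)\,g(s)\,(1+s)^{-2}ds\Big)=O(t^{-\delta})$$
in absolute value. On the remaining region, Fatou's lemma gives
$$\liminf_{t\to\infty}\frac{t^\delta\mathcal E_t}{g(t)}\ge\iint_{0<x<1<y}\frac{dx\,dy}{(x+y)^\delta(y-x)^2}-O(1)=\infty.$$
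Since $A\ge0$, this contradicts Eq. (2).

Hence $F'>0$ and $g\to\infty$. Pairs of times $s'<s<1$ contribute $O(t^{-\delta})$ to $\mathcal E$ and are negligible. For the other pairs and a small $\epsilon>0$,
$$|w(s)-w(s')|\lesssim w(t)\,t^{-\epsilon}\,\big(s^\epsilon-(s')_+^\epsilon\big).$$
Together with $|m(\tau)|\le\tau^{-2}$, this permits dominated convergence, and
$$\lim_{t\to\infty}\frac{t^\delta A(t)}{g(t)}=\mathcal D_1[t_+^{F'}]-\mathcal E_1[t_+^{F'}].$$

Applying $\partial_t\mathcal I$ to the power law $\mathcal D_t[t_+^{F'}]-\mathcal E_t[t_+^{F'}]$ shows that the right side is a positive multiple of $F'-\mathcal N(F')$. It is non-negative, so $F'\ge F_*$. The expression on the left is $t^{\eta-F'+o(1)}$, so $F'\ge\eta$. If $F'>\eta$, the limit vanishes and $F'=F_*$. $\square$

## 5. Two-time observables

It remains to derive Table 1. The autoresponse is $R(t,s)=[4\pi(t-s)]^{-\delta}\,w(s)/w(t)$. By Eq. (6), $a=d/2-1$ and
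$$f_R(y)=(4\pi)^{-\delta}\,y^{-F/2}(y-1)^{-\delta},\qquad\lambda_R=d+F.$$

For $t>s$, the autocorrelator reads
$$C(t,s)=\frac\nu{w(t)w(s)}\Big[A\Big(\frac{t+s}2\Big)+\iint_{\sigma<t,\ \sigma'<s}W_{t,s}(\sigma,\sigma')\,dw(\sigma)\,dw(\sigma')\Big],$$
$$W_{t,s}(\sigma,\sigma')=\lim_{t_0\to0}\int_\sigma^tds_1\int_{\sigma'}^sds_2\,\frac{m(s_1-s_2)}{(t+s-s_1-s_2)^\delta}.$$
Since $m\to(\ln|\tau|)''$, two integrations by parts show that $W$ is continuous apart from logarithmic singularities at $\sigma=\sigma'$ and $\sigma=s$. It is homogeneous of degree $-\delta$.

Rescale all times by $s$ and divide $dw$ by $w(s)$. The part before $T_1/s$ has total variation $O(s^{-F/4})$ and exponential tails on the scale $1/s$, so its contribution vanishes. The remaining density converges to that of $d(\sigma^{F/2})$ and is $O(\sigma^{F/4-1})$. Dominated convergence gives $b=d/2$ and
$$f_C(y)=\nu\,y^{-F/2}\Big[A_\infty(1+y)^{\eta-\delta}+\int_0^y\!\!\int_0^1W_{y,1}(\sigma,\sigma')\,d(\sigma'^{F/2})\,d(\sigma^{F/2})\Big].$$
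Here $A_\infty=2^{\delta-\eta}A_0\lim s^\eta/g(s)$. By Sec. 4.4, it vanishes in region Ia and is positive in region Ib.

As $y\to\infty$, we have $y^\delta W_{y,1}\to\ln|(1-\sigma)/(\sigma'-\sigma)|$. The convergence is dominated by the logarithmic bounds for $\sigma<2$ and by $O(1/\sigma)$ for $\sigma>2$. Using ${\rm PV}\int_0^\infty x^{v-1}(1-x)^{-1}dx=\pi\cot\pi v$, the double integral is asymptotic to $\frac\pi2\cot(\pi F/2)\,y^{-\delta}$. This does not vanish, since $0<F<1$.

In region Ib the initial term dominates, and $\lambda_C=d+\alpha/2$. In region Ia we find $\lambda_C=d+F_*$, together with the universal ratio
$$\lim_{y\to\infty}\frac{f_C(y)}{f_R(y)}=\hbar\cot\frac{\pi F_*}2.$$
This completes the proof of Theorem 1. $\square$

## 6. Conclusions

The questions of the introduction have the following answers.

**(1)** *The light-cone form follows from the dynamics.* In the continuum theory it holds for all $0<d<2$, all couplings and all initial masses.

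**(2)** *The bath generates its own ageing exponent.* In region Ia, $\lambda_C=\lambda_R=d+F_*$ independently of $\alpha$. For $d=1$ and short-ranged initial correlations, this is about $1.32$ instead of the value $1$ of [6]. Region Ia is the quantum counterpart of the noise-dominated classical regime of [2,3], which was thought to have none [6].

**(3)** *Memory is relevant.* The effective Markovian noise lacks the term $\mathcal E$ and gives $F=-\alpha/2$ [6]. It yields the correct exponents throughout region Ib, but not in region Ia.

These statements have two limits. Equation (6) fixes the exponents and the scaling functions $f_R$ and $f_C$, but in region Ia it does not exclude a slowly varying factor in $g(t)$ itself. At finite cutoffs, Theorem 2 determines the limit of $t\,r(t)$ without proving that it exists.

## Appendix A. Existence and uniqueness

Put $\rho(x)=w(t-x)/w(t)=\exp(-\int_{t-x}^tr)$. Equation (2) becomes
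$$2\chi\,r(t)=\iint Q(x,y)\,\rho'(x)\rho'(y)+\frac\kappa\delta\int_0^\infty x^{-\delta}(\rho^2)'\,dx+\frac{A(t)}{g(t)}.\tag{A1}$$
The symmetric kernel $Q$ satisfies, for $x<y$,
$$0\le Q(x,y)=\int_0^x\!\!\int_y^\infty\frac{dy'\,dx'}{(x'+y')^\delta(y'-x')^2}\le\frac{(y-x)^{-\delta}}{\delta(1+\delta)}.$$

Consider two bounded continuations of $r$ to $[T,T+\epsilon]$ which differ by at most $\Delta$. The corresponding functions $\rho'$ differ by $O\big(\Delta(\mathbf 1_{x<\epsilon}+\epsilon)e^{-r_ix}\big)$. Equation (A1) is therefore a contraction for small $\epsilon$, which gives local existence and uniqueness.

On a bounded time interval, Eq. (10) gives $g\ge Z*B\gtrsim1$ and $g'\ge S$. Hence $r$ is bounded below, and both $\sup\rho$ and $\int|\rho'|$ are bounded. With $\bar r=1+\sup|r|$ we also have $|\rho'|\lesssim\bar r$. Splitting the integral at $|x-y|=1/\bar r$ gives $\int|x-y|^{-\delta}|\rho'(y)|\,dy\lesssim\bar r^{\,\delta}$. Equation (A1) then implies $\bar r\lesssim\bar r^{\,\delta}$, which excludes a blow-up.

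## Appendix B. Proof of Lemma 1

Rescale to $\ell=g(t)=1$ and put $H(x)=g(t-x)$. For $y<1$, the hypothesis gives $H(y)/H(\zeta y)\ge(1-y)/(1-\zeta y)$. Therefore
$$\big[\sqrt{H(\zeta y)}-\sqrt{H(y)}\big]^2\le[H(\zeta y)-H(y)]\,\Theta(y),$$
where $\Theta(y)=(1-\zeta)y/(1-\zeta y)$ for $y<1$ and $\Theta(y)=1$ otherwise. At fixed $\zeta$, the $y$-integral in $N_t$ is thus at most $\int\Phi(x)\,(-dH(x))$, with
$$\Phi(x)=\int_x^{x/\zeta}\frac{\Theta(y)}{y^2}\,dy=\begin{cases}(1-\zeta)\ln\dfrac{1-\zeta x}{\zeta(1-x)},&x\le\zeta,\\[2mm](1-\zeta)\ln\dfrac{1-\zeta x}{x(1-\zeta)}+1-\dfrac\zeta x,&\zeta<x<1,\\[2mm](1-\zeta)/x,&x\ge1.\end{cases}$$

In the first range, use $(1-\zeta x)/(1-x)\le1+\zeta$. In the second, use $\ln\frac{1-\zeta x}{1-\zeta}\le\frac{\zeta(1-x)}{1-\zeta}$ and $x+1/x\ge2$. In all three ranges this gives
$$\Phi(x)\le(1-\zeta)\Big[1+\int_\zeta^1\mathbf 1_{x<v}\,\frac{dv}v\Big].$$
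The measure $-dH$ has total mass at most one. Its mass on $[0,v)$ is at most $v$, because $H(v)\ge1-v$. Hence
$$N_t\le\int_0^1j(\zeta)(1-\zeta)(2-\zeta)\,d\zeta=\vartheta.$$
The last step uses $\frac{2-\zeta}{1+\zeta}=\frac3{1+\zeta}-1$ and the integral
$$\frac{\sin\pi\delta}\pi\int_0^1\frac{\zeta^{\delta-1}(1-\zeta)^{-\delta}}{1+v\zeta}\,d\zeta=(1+v)^{-\delta}.\tag{B1}$$

It remains to show that $\kappa>\delta(3\cdot2^{-\delta}-1)$. Expanding Eq. (3) around $z=\frac12$ gives
$$\kappa=1-\delta\,2^{-\delta}\sum_{n\ \rm odd}\frac1n\binom\delta n.$$
These binomial coefficients are positive and sum to $2^{\delta-1}$. Replacing $1/n$ by $1/3$ for $n\ge3$, we obtain $\kappa\ge1-\delta/6-\frac23\delta^22^{-\delta}$.

It therefore suffices to prove $2^\delta(6+5\delta)>\delta(18+4\delta)$. With $\epsilon=1-\delta$, the left side is at least $(2-1.4\epsilon)(11-5\epsilon)=22-25.4\epsilon+7\epsilon^2$. The right side equals $22-26\epsilon+4\epsilon^2$. $\square$

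## Appendix C. Proof of Lemma 2

Rescale to $t=1$. For times $0<s_2<s_1$, write $w_i=w(s_i)$ and $f_i=f(s_i)$. Then
$$(\sqrt{f_1}-\sqrt{f_2})^2\ge\Big(1-\frac{w_2}{w_1}\Big)(f_1-f_2)-\frac{(w_1-w_2)^2}{w_1w_2}\,f_2.$$
The difference of the two sides is $(\sqrt{f_1w_2/w_1}-\sqrt{f_2w_1/w_2})^2$, which vanishes for $f=g$. For $s_2\le0$ there is equality, with the last term omitted. Integration against $J=J(1-s_1,1-s_2)$ gives the stated inequality, with
$$L^g_1(\sigma)=\iint_{s_2<\sigma<s_1<1}J\Big(1-\frac{w_2}{w_1}\Big)-\iint_{\sigma<s_2<s_1<1}J\,\frac{(w_1-w_2)^2}{w_1w_2}.$$

Put $X=1-\sigma$. The first integral is at most $p(1)/X$, and its part with $s_2<0$ equals $p(X)$. It remains to bound the second integral by $\beta^2p(X)$.

Since $1\le w_1/w_2\le(s_1/s_2)^{\beta/2}$, the convexity of $\sinh$ gives
$$\frac{(w_1-w_2)^2}{w_1w_2}\le\beta^2\Big(\sqrt{s_1/s_2}+\sqrt{s_2/s_1}-2\Big).$$
Set $s_1=1-\zeta y$ and $s_2=1-y$. The last bracket, divided by $y^2$, is the $y$-derivative of $(\sqrt{s_1}-\sqrt{s_2})^2/y$. We therefore need to show that $\int_0^1j\,\Upsilon\ge0$, where
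$$\Upsilon(\zeta)=(X-\zeta)_+-\big(\sqrt{1-\zeta X}-\sqrt{1-X}\big)^2.$$

The function $\Upsilon$ is positive at $0$, concave on $[0,X]$ and negative on $[X,1)$, so it changes sign once. Since $(1-\zeta)^2j(\zeta)$ is decreasing, it suffices to prove the inequality with the weight $(1-\zeta)^{-2}$ in place of $j$. Using $(\sqrt{1-\zeta X}+\sqrt{1-X})^2\ge4-3X-\zeta X$, we find
$$\int_0^1\frac{\Upsilon(\zeta)\,d\zeta}{(1-\zeta)^2}\ge-X\ln\Big(1-\frac{3X}4\Big)-\big[X+(1-X)\ln(1-X)\big].$$
The first term is at least $\frac34X^2+\frac9{32}X^3$. The square bracket equals $\sum_{n\ge1}\frac{X^{n+1}}{n(n+1)}$, which is at most $\frac12X^2+\frac12X^3$. The difference is at least $\frac14X^2-\frac7{32}X^3>0$. $\square$

## Appendix D. Evaluation of the exponent

We have $\mathcal N(F)=\int_0^1j(\zeta)I(\zeta)\,d\zeta$, with
$$I(\zeta)=\int_0^\infty\frac{dy}{y^2}\Big[(1-\zeta y)_+^{F/2}-(1-y)_+^{F/2}\Big]^2.$$
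Insert a factor $y^z$ and expand the cross term binomially. In terms of the Beta function, the integral becomes
$$(1+\zeta^{1-z})\,{\rm B}(z-1,F+1)-2\sum_{n\ge0}\frac{(-F/2)_n}{n!}\,\zeta^n\,{\rm B}\big(z-1+n,\tfrac F2+1\big).$$
The poles cancel when this is continued to $z=0$. Fixing the coefficient of $1+\zeta$ by $I(1)=0$, we obtain
$$\frac{I(\zeta)}F=\zeta\ln\zeta+\Big(1+\frac2F\Big)\Delta_1-\sum_{n\ge2}\frac{q_n\Delta_n}{n(n-1)},$$
where $\Delta_n=\frac{1+\zeta}2-\zeta^n$ and $q_n=(1-F/2)_{n-1}/(1+F/2)_{n-1}$.

Equation (B1) and the identity $\Delta_n+\Delta_{n+1}=(1+\zeta)(1-\zeta^n)$ give $\int j\Delta_n=(\delta/\kappa)e_n$. In particular $0<e_n\lesssim n^\delta$, and the series may be integrated term by term. Next, insert $\ln(1/\zeta)=(1-\zeta)\int_0^1[v+(1-v)\zeta]^{-1}dv$ and use partial fractions. Equations (B1) and (3) then give $\int j\,\zeta\ln\zeta=(\kappa-1)/\kappa$. Altogether,
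$$1-\frac{\mathcal N(F)}F=\frac\delta\kappa\Big[\frac1\delta+\sum_{n\ge2}\frac{q_ne_n}{n(n-1)}-2^{-1-\delta}\Big(1+\frac2F\Big)\Big],\tag{D1}$$
which proves Eq. (4).

**Bound and small $d$.** The sum is positive at $F=F_*$, so $F_*<2\delta/(2^{1+\delta}-\delta)<\delta$. It remains bounded as $\delta\to0$, so $F_*=\delta+O(\delta^2)$.

**The limit $d\to2$.** Let $\epsilon=1-\delta$ and $F\le1$. Then $c=2\epsilon+O(\epsilon^2)$. In Eq. (7), the pairs of times $s_2<0<s_1$ contribute
$$c\int_0^1ds\,s^F(1-s)^{\delta-1}\int_0^\infty\frac{dv}{(s+v)^{1+\delta}(2-s+v)}=\frac\epsilon{F+\epsilon}+O(\epsilon),$$
because the inner integral is $s^{-\delta}/(2\delta)+O(1+|\ln s|)$. The other pairs contribute $O(\epsilon)$, since $(s_1^{F/2}-s_2^{F/2})^2\le\frac14F^2s_1^F\ln^2(s_1/s_2)$. Thus $F_*=\epsilon/(F_*+\epsilon)+O(\epsilon)$, which gives $F_*=\sqrt\epsilon+O(\epsilon)$.

**The value for $d=1$.** The terms with $n\le10$ sum to $0.464$ at $F=0.32$ and to $0.455$ at $F=1/3$. Their decay as $n^{-3/2-F}$ gives estimated remainders of $0.086$ and $0.081$. The bracket in Eq. (D1) is then about $-0.01$ and $+0.06$, respectively, so $F_*\approx0.32$. No proof relies on this estimate.
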